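# Self-injective higher preprojective algebras beyond representation-finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant proved that the higher preprojective algebra of a $d$-representation-finite algebra is Frobenius, with Nakayama automorphism induced by the Nakayama functor. We replace his hypothesis by a necessary and sufficient one, and show that it is strictly weaker for every $d\ge3$. Thus self-injectivity of the preprojective algebra does not imply $d$-representation-finiteness. We also prove an optimal converse, which needs about half of the vanishing conditions of Iyama and Oppermann. Finally, for every $d\ge5$ we construct self-injective higher preprojective algebras whose Nakayama automorphism has infinite order.

## 1. Introduction

Let $k$ be a field, $D=\operatorname{Hom}_k(-,k)$ and $d\ge1$. Let $\Lambda$ be a basic finite-dimensional algebra of global dimension at most $d$. Modules are left modules. Put
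$$E=\operatorname{Ext}^d_\Lambda(D\Lambda,\Lambda),\qquad \Pi=\Pi_{d+1}(\Lambda)=T_\Lambda(E).$$
The $d$-Auslander–Reiten translations are the adjoint functors
$$\tau^-=E\otimes_\Lambda-\cong\operatorname{Ext}^d_\Lambda(D\Lambda,-),\qquad \tau=\operatorname{Hom}_\Lambda(E,-)\cong D\operatorname{Ext}^d_\Lambda(-,\Lambda).$$
So $\tau^-$ kills injectives and $\tau$ kills projectives. Write $\tau^{-r}=(\tau^-)^r$.

The algebra $\Lambda$ is *$d$-representation-finite* ($d$-RF) if it has a $d$-cluster tilting module. "Self-injective" always includes "finite-dimensional". A *Nakayama automorphism* of $\Pi$ is an automorphism $\sigma$ with $D\Pi\cong\Pi_\sigma$ as bimodules. Equivalently, $\lambda(ab)=\lambda(b\sigma(a))$ for some nondegenerate linear form $\lambda$.

### Previous results

* If $\Lambda$ is $d$-RF, then $\Pi$ is self-injective [IO, Corollary 3.4]. Grant [G1] proved that its Nakayama automorphism is induced by the Nakayama functor of $\Lambda$. Explicit formulas are known for Dynkin quivers [BBK], higher type $A$ [HI] and Dynkin species [S].
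* Conversely, $\Lambda$ is $d$-RF if $\Pi$ is self-injective and $\Lambda$ has the "vosnex" property [IO, Corollary 3.7]. By Lemma 1 below, this property means
$$\operatorname{Ext}^j_\Lambda(D\Lambda,\Pi)=0\quad\text{for }1<j<d.$$
It is vacuous for $d\le2$. To my knowledge, it had not been decided whether it is needed for $d\ge3$.
* For $d$-RF algebras, Grant [G2] showed that finite order of the graded Nakayama automorphism is equivalent to $\Lambda$ being fractionally Calabi–Yau. Herschend and Iyama asked whether this always holds [HI, Remark 1.6]; see also [CDIM]. I know of no earlier self-injective higher preprojective algebra with Nakayama automorphism of infinite order.

### New results

Let $P_i=\Lambda e_i$ and $I_i=D(e_i\Lambda)$ be the indecomposable projectives and injectives. Then
$$e_i\Pi_re_j=\operatorname{Hom}_\Lambda(P_i,\tau^{-r}P_j),\qquad \tau^rI_i=D(e_i\Pi_r).$$
For $f\in e_i\Pi_re_j$, let $\Delta(f):\tau^rI_i\to I_j$ be dual to the map $e_j\Lambda\to e_i\Pi_r$, $x\mapsto fx$. This is Grant's map $\Delta$. For $r=0$ it is the Nakayama functor applied to $f$.

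**Theorem A.** *The following are equivalent.*

1. *$\Pi$ is self-injective.*
2. *$\Pi$ is finite-dimensional, and each module $X=\tau^{-r}P_j$ either is injective or has invertible unit $X\to\tau\tau^-X$.*

*Suppose these hold. Then there are a permutation $\rho$, integers $m_i\ge0$ and isomorphisms $\theta_i:I_i\to\tau^{-m_i}P_{\rho(i)}$. Any choice of the $\theta_i$ induces, by adjunction, isomorphisms*
$$\theta_i^r:\tau^rI_i\to\tau^{-(m_i-r)}P_{\rho(i)}\qquad(0\le r\le m_i).$$
*The algebra $\Pi$ is Frobenius. It has a Nakayama automorphism sending each nonzero $f:P_i\to\tau^{-r}P_j$ to the unique map $\sigma(f):P_{\rho(i)}\to\tau^{-(r+m_j-m_i)}P_{\rho(j)}$ with*
$$\tau^{-(m_i-r)}\sigma(f)=\theta_j\circ\Delta(f)\circ(\theta_i^r)^{-1}.\tag{1}$$

For $d$-RF algebras, (1) is Grant's formula. The next two theorems determine how much more general Theorem A is.

**Theorem B.** *$\Lambda$ is $d$-RF if and only if $\Pi$ is self-injective and*
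$$\operatorname{Ext}^j_\Lambda(D\Lambda,\Pi)=0\quad\text{for }d/2<j<d.$$

**Theorem C.** *Let $k$ be any field, $d\ge3$ and $d/2<j<d$. There is a connected algebra $\Lambda$ of global dimension $d$, with acyclic quiver, such that $\Pi$ is self-injective and $j$ is the only integer in $(d/2,d)$ with $\operatorname{Ext}^j_\Lambda(D\Lambda,\Pi)\ne0$.*

These algebras are not $d$-RF. So Theorem A strictly extends Grant's theorems for every $d\geq 3$, and none of the conditions in Theorem B can be omitted.

**Theorem D.** *Let $d\ge5$ and $q\in k^\times$. There is a connected algebra $\Lambda_q$ of global dimension $d$, with acyclic quiver, such that $\Pi_{d+1}(\Lambda_q)$ is self-injective and its Nakayama automorphism has finite order modulo inner automorphisms if and only if $q$ is a root of unity.*

For $d\le2$, Theorem A covers no new algebras, by [IO]. The algebras $\Lambda_q$ are not $d$-RF, so Theorem D does not answer the question of Herschend and Iyama.

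## 2. Proof of Theorem A

A graded $\Pi$-module is a family of $\Lambda$-modules $M_r$ with maps $\tau^-M_r\to M_{r+1}$. Equivalently, it has *structure maps* $M_r\to\tau M_{r+1}$. We use two such modules.

* The projective $\Pi e_j$ has components $X_r=\tau^{-r}P_j$ for $r\ge0$. Its structure maps are the units $X_r\to\tau\tau^-X_r$.
* Let $J(i,m)$ be the injective $D(e_i\Pi)$, graded with its socle in degree $m$. Its components are $\tau^{m-r}I_i$ for $r\le m$, and zero for $r>m$. Its structure maps are identities for $r<m$.

Each $\Lambda$-linear map $M_m\to I_i$ extends uniquely to a graded map $M\to J(i,m)$. In degree $r\le m$ the extension is
$$M_r\to\tau^{m-r}M_m\to\tau^{m-r}I_i.\tag{2}$$

**1 implies 2.** The radical $\operatorname{rad}\Lambda\oplus\Pi_{>0}$ of $\Pi$ is graded. So the simple socle of $\Pi e_j$ lies in a single degree $m$. Choose a map $X_m\to I_i$ that is nonzero on it. The extension $\Pi e_j\to J(i,m)$ embeds an injective module in an indecomposable one, so it is an isomorphism. Comparing the two descriptions, the unit of $X_r$ is invertible for $r<m$, we have $X_m\cong I_i$, and $X_r=0$ for $r>m$.

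**2 implies 1.** Let $m$ be maximal with $X_m\ne0$. The unit of $X_m$ has target zero, so $X_m$ is injective. For $r<m$ we have $\tau^-X_r\ne0$, so $X_r$ is not injective and its unit is invertible. By adjunction, $\tau^-$ then induces $\operatorname{End}X_r\cong\operatorname{End}X_{r+1}$. Hence $X_m$ is indecomposable, say $X_m\cong I_i$.

Extend any such isomorphism to $\Pi e_j\to J(i,m)$. By (2) the extension is bijective in degrees $0,\dots,m$. In particular $\tau^mI_i\cong P_j$, so $\tau^sI_i=0$ for $s>m$. Both modules therefore vanish in all other degrees, and $\Pi e_j$ is injective.

**The Nakayama automorphism.** The modules $\Pi e_j$ are pairwise nonisomorphic, so $j\mapsto i$ is a bijection. Let $\rho$ be its inverse. We have just shown that any $\theta_i$ extends to an isomorphism $D(e_i\Pi)\to\Pi e_{\rho(i)}$ of degree $m_i$. Its components are the maps $\theta_i^r$.

Their sum is an isomorphism of left modules $\theta:D\Pi\to\Pi$. Hence there is a Nakayama automorphism $\sigma$ determined by
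$$\theta(\varphi f)=\theta(\varphi)\sigma(f)\qquad(\varphi\in D\Pi,\ f\in\Pi).$$
Let $0\ne f\in e_i\Pi_re_j$. Then $s=m_i-r\ge0$, and $\sigma(f)\in e_{\rho(i)}\Pi_te_{\rho(j)}$ with $t=m_j-s$. Right multiplication by $f$ on $D(e_i\Pi_r)$ is $\Delta(f)$. Right multiplication by $\sigma(f)$ on $\Pi_se_{\rho(i)}$ is $\tau^{-s}\sigma(f)$. This proves (1).

Since $s+t=m_j$, the unit $X\to\tau^s\tau^{-s}X$ is invertible for $X=\tau^{-t}P_{\rho(j)}$. So $\tau^{-s}$ is injective on maps into $X$, and (1) determines $\sigma(f)$. ∎

## 3. Proof of Theorem B

Let $\nu$ be the Serre functor of $\mathcal D=D^b(\operatorname{mod}\Lambda)$, and let $\nu_d=\nu[-d]$. The functor $\nu_d^{-1}=\operatorname{RHom}(D\Lambda,-)[d]$ preserves $\mathcal D^{\le0}$, and $\nu_d$ preserves $\mathcal D^{\ge0}$. For a module $X$ and $s\in\mathbb Z$ we have $H^0(\nu_d^sX)=\tau^sX$. Put
$$\mathcal U=\operatorname{add}\{\nu_d^s\Lambda:s\in\mathbb Z\}.$$

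We use three known facts.

* **(F1)** If $\Pi$ is finite-dimensional, then $\mathcal U$ is $d$-cluster tilting. In particular, $Z\in\mathcal U$ if and only if $\operatorname{Hom}(\mathcal U,Z[j])=0$ for $0<j<d$ ([I]; see [IO, Theorem 2.16]).
* **(F2)** $\Lambda$ is $d$-RF if and only if $D\Lambda\in\mathcal U$ [IO, Theorem 3.1].
* **(F3)** If $\Lambda$ is $d$-RF, then $\Pi$ is a self-injective algebra and a $d$-cluster tilting $\Lambda$-module [I, IO].

**Lemma 1.** *For $g\ge1$ the following are equivalent.*

(a) *$\operatorname{Ext}^{d-i}_\Lambda(D\Lambda,\Pi)=0$ for $0<i<g$.*

(b) *$H^{-i}(\nu_d^{-r}\Lambda)=0$ for $0<i<g$ and $r\ge0$.*

(c) *$\operatorname{Hom}(\mathcal U,\mathcal U[-i])=0$ for $0<i<g$.*

*Proof.* Conditions (b) and (c) are equivalent because $\nu_d^s\Lambda\in\mathcal D^{\ge0}$ for $s\ge0$.

Suppose the vanishing in (b) holds for a given $r$. Then the truncation $\nu_d^{-r}\Lambda\to\Pi_r$ has fibre in $\mathcal D^{\le-g}$. This remains true after applying $\nu_d^{-1}$, so
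$$H^{-i}(\nu_d^{-r-1}\Lambda)\cong\operatorname{Ext}^{d-i}_\Lambda(D\Lambda,\Pi_r)\qquad(i<g).$$
This shows that (b) implies (a). Induction on $r$ gives the converse. ∎

The vosnex property is (c) with $g=d-1$.

*Proof of Theorem B.* Necessity follows from (F3). For $d\le2$, sufficiency is [IO, Corollary 3.7]. So let $d\ge3$ and put $g=\lceil d/2\rceil\le d-1$. By Lemma 1 and (F1),
$$\operatorname{Hom}(\mathcal U,\mathcal U[j])=0\qquad(-g<j<d,\ j\ne0).\tag{3}$$

Fix $I=I_i$, and write $m=m_i$ and $P=P_{\rho(i)}$. The object $Y=\nu_d^{-m}P\in\mathcal U$ lies in $\mathcal D^{\le0}$ and has $H^0Y\cong I$. Let $\eta:Y\to I$ be the truncation map.

We claim that $\operatorname{Hom}(\mathcal U,\eta)$ is an isomorphism, that is, $H^0(\nu_d^s\eta)$ is an isomorphism for every $s$. For $0\le s\le m$ this is the adjoint map $\tau^{-(m-s)}P\to\tau^sI$, which is invertible by Theorem A. For $s<0$ and for $s>m$, its source and target both vanish. This proves the claim.

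Serre duality gives $\operatorname{Hom}(U,I[j])\cong D\operatorname{Hom}(P_i,U[-j])$. Together with (3) and the claim, this shows that $\operatorname{Hom}(\mathcal U,\eta[j])$ is surjective for $-d<j<g$ and injective for $-g<j<d$. So the cone $Z$ of $\eta$ satisfies
$$\operatorname{Hom}(\mathcal U,Z[j])=0\qquad(-g\le j\le g-1).$$

Since $2g\ge d$, the object $Z'=Z[-g]$ satisfies $\operatorname{Hom}(\mathcal U,Z'[j])=0$ for $0\le j<d$. By (F1) it belongs to $\mathcal U$, and then the case $j=0$ forces $Z'=0$. Hence $I\cong Y\in\mathcal U$. This holds for every $i$, so $\Lambda$ is $d$-RF by (F2). ∎

## 4. The construction

We will show that suitable cyclic covers of tensor products of preprojective algebras are again higher preprojective algebras. Tensor products preserve self-injectivity, but they raise $d$ and so destroy the vanishing in Lemma 1.

### 4.1 Calabi–Yau dg algebras

Our dg algebras carry an extra grading by *weights*. It is preserved by the differential and contributes no signs. Write $M(w)_v=M_{v+w}$. For a $\Gamma$-bimodule $M$, put $M^\vee=\operatorname{RHom}_{\Gamma^e}(M,\Gamma^e)$.

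Call $\Gamma$ *$(d+1)$-CY of weight $w$* if it is perfect as a weighted bimodule and $\Gamma^\vee[d+1]\cong\Gamma(w)$. By the Künneth formula, Calabi–Yau dimensions and weights add under tensor products.

We use Keller's theorem [K, Theorem 4.8]; for the weights, see [H, Theorem 1.3].

> Let $H$ be an algebra that is perfect over $H^e$, and let $\Theta$ be a bounded complex of finitely generated projective bimodules representing $H^\vee[c]$. Then $T_H(\Theta)$, weighted by tensor degree, is $(c+1)$-CY of weight $1$.

For finite-dimensional $H$ we have $H^\vee\cong\operatorname{RHom}_H(DH,H)$. So the weight $r$ part of $T_H(\Theta)$ represents $\nu_c^{-r}H$.

Lemma 2 is a version of the known behaviour of the Calabi–Yau property under twisting; compare [RRZ]. Lemmas 3 and 4 are forms of results of Hanihara [H], which extend those of [MM] and [AIR] for ordinary algebras. We include proofs.

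Perfect bimodules are summands of finite iterated extensions of shifted free bimodules. So, to check that a dg functor commutes with $(-)^\vee$, it suffices to consider maps between free bimodules. Such a map is a sum of terms $x\mapsto uyv$, where $x,y$ are generators. The dual term is $y^\vee\mapsto\pm vx^\vee u$.

**Lemma 2.** *Let $\Gamma$ be $\mathbb Z^n$-weighted and $(d+1)$-CY of weight $w$. Let $\chi:\mathbb Z^n\times\mathbb Z^n\to k^\times$ be an alternating bicharacter with $\chi(w,-)=1$. Let $\Gamma^\chi$ be $\Gamma$ with product $u*v=\chi(|u|,|v|)uv$, where $|\cdot|$ denotes weight. Then $\Gamma^\chi$ is $(d+1)$-CY of weight $w$.*

*Proof.* Twisting both actions gives an equivalence $M\mapsto M^\chi$ of categories of weighted dg bimodules. It preserves free bimodules.

Consider $x\mapsto uyv$, where $u,y,v$ have weights $\alpha,b,\beta$. Then $x$ has weight $a=\alpha+b+\beta$, and
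$$u*y*v=\chi(\alpha,b)\chi(\alpha+b,\beta)\,uyv,$$
$$v*x^\vee*u=\chi(\beta,-a)\chi(\beta-a,\alpha)\,vx^\vee u.$$
The two scalars agree, since $\chi(\beta,-a)=\chi(\alpha+b,\beta)$ and $\chi(\beta-a,\alpha)=\chi(\alpha,b)$. Hence $(M^\chi)^\vee\cong(M^\vee)^\chi$ for perfect $M$. Finally, $\Gamma(w)^\chi=\Gamma^\chi(w)$ because $\chi(w,-)=1$. ∎

For a $\mathbb Z$-weighted algebra or module $M$, define the *quasi-Veronese* $M^{[n]}$ by
$$(M^{[n]})_r=(M_{rn+j-i})_{0\le i,j<n},$$
with matrix multiplication. Forgetting weights, it consists of the matrices indexed by $\mathbb Z/n$ whose $(i,j)$ entry has weights congruent to $j-i$.

**Lemma 3.** *If $\Gamma$ is $(d+1)$-CY of weight $n\geq1$, then $\Gamma^{[n]}$ is $(d+1)$-CY of weight $1$.*

*Proof.* The functor $M\mapsto M^{[n]}$ is exact. It sends the free bimodule on $x$ to a direct sum of $n$ projective bimodules. They are generated by the copies $x_a$ of $x$ in positions $(a,a+|x|)$, for $a\in\mathbb Z/n$.

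Duality reverses positions, so we identify $(x_a)^\vee$ with $(x^\vee)_{a+|x|}$. A map $x\mapsto uyv$ lifts to $x_a\mapsto u\,y_{a+|u|}\,v$. The dual of this lift is
$$(y^\vee)_b\mapsto\pm v\,(x^\vee)_{b+|v|}\,u,$$
which is the lift of the dual. Thus $(M^{[n]})^\vee\cong(M^\vee)^{[n]}$ for perfect $M$. Now use $\Gamma(n)^{[n]}=\Gamma^{[n]}(1)$. ∎

**Lemma 4.** *Let $G=\bigoplus_{r\ge0}G_r$ be $(d+1)$-CY of weight $1$, and put $A=G_0$. Then $A$ is perfect over $A^e$, we have $G_1\cong A^\vee[d]$ as bimodules, and multiplication gives a triangle*
$$G_1\otimes_A^LG\to G\to A.\tag{4}$$

*Proof.* For a $G$-bimodule $M$ with weights bounded below, put $\overline M=A\otimes^L_GM\otimes^L_GA$. If $M$ is acyclic in weights below $w$, then so is $\overline M$, and $\overline M_w\cong M_w$. In particular, $\overline M=0$ implies $M=0$. Applying this to a cone shows that, if $\overline M$ is concentrated in weight $w$, then
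$$G\otimes_A^LM_w\otimes_A^LG\cong M.$$

The functor $M\mapsto\overline M$ preserves perfect bimodules and commutes with their duals. So $\overline G_0=A$ is perfect, and
$$(\overline G_w)^\vee[d+1]\cong\overline G_{1-w}.$$
Since $\overline G$ has no negative weights, it is concentrated in weights $0$ and $1$, with $\overline G_1\cong A^\vee[d+1]$.

Let $K$ be the fibre of multiplication $G\otimes_A^LG\to G$. Then $\overline K$ is $A^\vee[d]$, in weight $1$. Hence $K_1\cong A^\vee[d]$ and $K\cong G\otimes_A^LK_1\otimes_A^LG$.

On the other hand, $K_1$ is the fibre of the sum map $G_1\oplus G_1\to G_1$. Either projection therefore identifies it with $G_1$. Applying $A\otimes_G^L-$ to $K\to G\otimes_A^LG\to G$ gives (4). ∎

### 4.2 Building blocks

For $\ell\ge2$, let $Q_\ell$ be the quiver of type $A_{2\ell-1}$ with all arrows pointing towards the middle vertex. We use two known properties.

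* By [HI, Proposition 3.2], $\nu_1^{-r}(kQ_\ell)$ is a module for $0\le r<\ell$, and it is $D(kQ_\ell)$ for $r=\ell-1$.
* By [HI, Theorem 3.5], reflection of the doubled quiver induces a Nakayama automorphism of $\Pi_2(kQ_\ell)$. It is a weight-preserving involution.

The socle of $\Pi_2(kQ_\ell)$ lies in weight $\ell-1$. So the corresponding Frobenius form can be replaced by its component in that weight.

For $c\ge1$, put $H=H(c,\ell)=(kQ_\ell)^{\otimes c}$. Let $\Gamma(c,\ell)=T_H(\Theta)$ be Keller's $(c+1)$-CY algebra, with $\Theta$ chosen in nonpositive cohomological degrees. The Künneth formula gives the following.

* **(B1)** The weight $r$ part of $\Gamma(c,\ell)$ has cohomology only in degree $-c\lfloor r/\ell\rfloor$. Its weight $\ell$ part is isomorphic to $H[c]$ in the derived category of left $H$-modules.
* **(B2)** The algebra $H^0\Gamma(c,\ell)=\bigoplus_r\Pi_2(kQ_\ell)_r^{\otimes c}$ has a Frobenius form supported in weight $\ell-1$. Its Nakayama automorphism is a weight-preserving involution.

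### 4.3 The algebras

Fix $n\ge2$ and pairs $(c_t,\ell_t)$ with $c_t\ge1$ and $\ell_t\ge n$, for $1\le t\le n$. Put
$$d+1=\sum_t(c_t+1),\qquad \mathbf1=(1,\dots,1),\qquad \mathbf s=(\ell_1-1,\dots,\ell_n-1).$$
Choose an alternating bicharacter $\chi$ on $\mathbb Z^n$ with $\chi(\mathbf1,-)=1$. Define the $\mathbb Z^n$-weighted algebras
$$\Gamma=\Bigl(\bigotimes_t\Gamma(c_t,\ell_t)\Bigr)^\chi,\qquad S=H^0\Gamma=\Bigl(\bigotimes_t\Pi_{c_t+1}(H(c_t,\ell_t))\Bigr)^\chi.$$
Using total weight, set
$$G=\Gamma^{[n]},\qquad \Lambda=(S_{j-i})_{0\le i,j<n}.$$

The algebra $\Lambda$ is upper triangular, and its diagonal entries are tensor products of path algebras of type $A$. Since $S_1\neq0$, it is basic and connected, with acyclic quiver.

**Proposition 5.** *With this notation:*

(a) *$\Lambda$ has global dimension $d$, $\nu_d^{-r}\Lambda\cong G_r$ for $r\ge0$, and $\Pi_{d+1}(\Lambda)\cong S^{[n]}$.*

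(b) *$S^{[n]}$ is Frobenius. Let $\sigma_0$ be the tensor product of the involutions in (B2), and let $p=\sum_t(\ell_t-1)$. A Nakayama automorphism sends an element $x$ of weight $\alpha$ in position $(i,j)$ to*
$$\chi(\alpha,\mathbf s)^2\,\sigma_0(x)\quad\text{in position }(i+p,j+p).$$

(c) *The least $i>0$ with $\operatorname{Ext}_\Lambda^{d-i}(D\Lambda,\Pi)\ne0$ is $\min_tc_t$. In particular, $\Lambda$ is not $d$-RF.*

*Proof.* (a) By Keller's theorem and Lemma 2, $\Gamma$ is $(d+1)$-CY of weight $\mathbf1$, hence of total weight $n$. By Lemma 3, Lemma 4 applies to $G$.

The entries of $A=G_0$ have total weight at most $n-1$, which is less than every $\ell_t$. So (B1) shows that $A\to H^0A=\Lambda$ is a quasi-isomorphism. Thus $\Lambda$ is a perfect bimodule and $\Lambda^\vee[d]\cong G_1$.

The complex $G_1$ has no cohomology in positive degrees. Therefore $\Lambda$ has projective dimension at most $d$ over $\Lambda^e$, and hence global dimension at most $d$. Moreover $E\cong H^0G_1\ne0$, so the global dimension is exactly $d$.

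By (4), multiplication $G_1\otimes_A^LG_r\to G_{r+1}$ is a quasi-isomorphism for all $r\geq0$. This gives $\nu_d^{-r}\Lambda\cong G_r$. Taking $H^0$ gives $T_\Lambda(E)\cong H^0G=S^{[n]}$.

(b) Let $\lambda$ be the tensor product of the forms in (B2). It is supported in weight $\mathbf s$ and remains nondegenerate after twisting. If $x,y$ have weights $\alpha$ and $\mathbf s-\alpha$, then
$$\lambda(x*y)=\chi(\alpha,\mathbf s)\lambda(xy)=\chi(\alpha,\mathbf s)^2\lambda(y*\sigma_0(x)).$$

On $S^{[n]}$ take the form $(x_{ij})\mapsto\sum_i\lambda(x_{i,i+p})$. It pairs position $(i,j)$ perfectly with position $(j,i+p)$. The displayed identity gives the stated automorphism.

(c) By (B1) and the Künneth formula, the least $i>0$ with $H^{-i}\Gamma\ne0$ is $\min_tc_t$. Every weight component of $\Gamma$ occurs in $G$. Now apply (a) and Lemma 1. The last assertion follows from (F3), since $0<\min_tc_t<d$. ∎

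## 5. Proofs of Theorems C and D

### Proof of Theorem C

Take $n=2$, $\chi=1$, $\ell_1=\ell_2=2$, and
$$c_1=d-j,\qquad c_2=j-1.$$
Then $1\le c_1\le c_2$ and $(c_1+1)+(c_2+1)=d+1$. By Proposition 5, $\Pi$ is self-injective and $\operatorname{Ext}^j_\Lambda(D\Lambda,\Pi)\ne0$. It remains to prove that the other groups vanish.

Write $\Gamma_t=\Gamma(c_t,2)$. Its ideal of elements of weight at least $2$ is induced, as a left module, from its weight $2$ part. So (B1) gives, ignoring weights, a triangle of left $\Gamma_t$-modules
$$\Gamma_t[c_t]\to\Gamma_t\to H^0\Gamma_t.$$
Tensor these two triangles and apply $(-)^{[2]}$. This exhibits the left $G$-module $\Pi$ as an iterated extension of
$$G,\qquad G[c_1+1],\qquad G[c_2+1],\qquad G[d+1].$$
Hence $A\otimes_G^L\Pi$ has cohomology only in degrees $0$, $-c_1-1$, $-c_2-1$ and $-d-1$.

Applying $-\otimes^L_G\Pi$ to (4) gives, for $i\ge1$,
$$\operatorname{Ext}_\Lambda^{d-i}(D\Lambda,\Pi)=H^{-i}(G_1\otimes_A^L\Pi)\cong H^{-i-1}(A\otimes_G^L\Pi).$$
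So $\operatorname{Ext}_\Lambda^a(D\Lambda,\Pi)$ vanishes unless $a\in\{0,\ d+1-j,\ j,\ d\}$. If $d+1-j$ lies in $(d/2,d)$, then $d<2j<d+2$, so $d+1-j=j$. Thus $j$ is the only nonvanishing degree in that interval. ∎

**Example.** Let $H=k(\bullet\to\bullet\leftarrow\bullet)$ and $N=\operatorname{Ext}^1_H(DH,H)$. Both have dimension $5$. For $d=3$ the construction gives
$$\Lambda=\begin{pmatrix}H\otimes H&(N\otimes H)\oplus(H\otimes N)\\0&H\otimes H\end{pmatrix}.$$
This algebra has dimension $100$, global dimension $3$ and $18$ simple modules. It is not $3$-RF. Its $4$-preprojective algebra is a double cover of $\Pi_2(H)\otimes\Pi_2(H)$, and is Frobenius of dimension $200$.

### Proof of Theorem D

Take $n=3$ and
$$(c_1,c_2,c_3)=(d-4,1,1),\qquad(\ell_1,\ell_2,\ell_3)=(3,4,3),\qquad\chi(\alpha,\beta)=q^{\det(\mathbf1,\alpha,\beta)}.$$
Let $\Lambda_q$ be the resulting algebra. By Proposition 5 it has global dimension $d$, and $\Pi=S^{[3]}$ is self-injective.

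Here $\mathbf s=(2,3,2)$, so $\chi(\alpha,\mathbf s)=q^{\alpha_1-\alpha_3}$. Let $\sigma$ be the Nakayama automorphism of Proposition 5(b). Since $\sigma_0^2=1$ and positions are taken modulo $3$,
$$\sigma^6(x)=q^{12(\alpha_1-\alpha_3)}x\qquad\text{for $x$ of weight }\alpha.\tag{5}$$
If $q$ is a root of unity, then $\sigma$ has finite order.

Conversely, suppose that $\sigma^{6m}$ is conjugation by a unit $z$, for some $m\ge1$. By (5), $z$ commutes with the standard primitive idempotents $e_v$ of $\Pi$. Let $J$ be the radical of $\Pi$, and write $z\equiv\sum_vz_ve_v\pmod J$ with $z_v\in k^\times$. Then $\sigma^{6m}$ acts on $e_v(J/J^2)e_w$ by the scalar $z_v/z_w$. The product of these scalars around any oriented cycle in the quiver of $\Pi$ is therefore $1$.

In the third tensor factor $\Pi_2(kQ_3)$, choose an arrow and its reverse. They have weights $0$ and $1$. Tensoring them with fixed vertex idempotents of the first two factors gives a $2$-cycle in the quiver of $S$, of weight $(0,0,1)$.

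The ideal $J$ consists of the matrices with entries in $\operatorname{rad}S$, so lifts of these two arrows are nonzero in $J/J^2$. Going three times around the $2$-cycle thus gives an oriented cycle in the quiver of $\Pi$, of weight $(0,0,3)$. By (5), the product of the scalars around it is $q^{-36m}$. Hence $q$ is a root of unity. ∎

So infinite order occurs, for every $d\geq5$, over every field that is not algebraic over a finite field. Over the remaining fields, every automorphism of a finite-dimensional algebra has finite order.
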